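\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}

\title[The $\LL_p$-subspaces of $\ell^p\oplus\ell^2$]
{The $\LL_p$-subspaces of $\ell^p\oplus\ell^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<2$. We prove that every $\LL_p$-subspace of $\ell^p\oplus\ell^2$ is isomorphic to $\ell^p$ or to $\ell^p\oplus\ell^2$. Johnson and Odell obtained this in 1981 for spaces with an unconditional basis, and Haydon, Odell and Schlumprecht asked whether that hypothesis can be removed. The proof rests on a splitting theorem for subspaces of rearrangement invariant spaces. We also show that every other $\LL_p$-subspace of the Schatten class $C_p$ contains a complemented copy of $\ell^p(\ell^2)$. For $p>2$, we prove the corresponding classification, with Rosenthal's space $X_p$ added to the list, for ranges of orthogonal projections that are bounded on $L^s$ for some $s>p$.
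\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Let $1<p<\infty$, $p\ne2$. By an {\it $\LL_p$-space} we mean a Banach space that is isomorphic to a complemented subspace of $L^p=L^p[0,1]$, but not to a Hilbert space. For separable infinite-dimensional spaces this agrees with the usual local definition \cite{LP,LR}. The simplest examples are $\ell^p$, $\ell^p\oplus\ell^2$, $\ell^p(\ell^2)$ and $L^p$.

A further example was discovered by Rosenthal \cite{R}. For $p>2$, it is the closed linear span $X_p$ in $L^p(0,\infty)\cap L^2(0,\infty)$ of the characteristic functions of disjoint sets $A_n$ satisfying
\begin{equation}\label{1}
m(A_n)\to0\quad(n\to\infty),\qquad \sum_{n=1}^\infty m(A_n)=\infty,
\end{equation}
where $m$ is the Lebesgue measure. This space embeds into $\ell^p\oplus\ell^2$. For $p<2$ one sets $X_p:=X_{p'}^*$, where $1/p+1/p'=1$.

Johnson and Odell proved in \cite{JO1} that $\ell^p$ is the only $\LL_p$-space not containing $\ell^2$. Edelstein and Wojtaszczyk \cite{EW} showed that the only $\LL_p$-spaces that are {\it complemented} in $\ell^p\oplus\ell^2$ are $\ell^p$ and $\ell^p\oplus\ell^2$. In 1981, Johnson and Odell \cite{JO2} studied arbitrary $\LL_p$-subspaces $X$ of $\ell^p\oplus\ell^2$. Assuming that $X$ has an unconditional basis, they proved that, up to isomorphism,
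\begin{align}
X&\in\{\ell^p,\ \ell^p\oplus\ell^2\}&&\text{if }1<p<2,\label{2}\\
X&\in\{\ell^p,\ \ell^p\oplus\ell^2,\ X_p\}&&\text{if }p>2.\label{3}
\end{align}
Subsequently, Alspach \cite{A} gave criteria for a complemented subspace of $X_p$ to be isomorphic to $X_p$ or to $\ell^p\oplus\ell^2$. Haydon, Odell and Schlumprecht \cite{HOS} proved that a subspace of $L^p$, $p>2$, either embeds into $\ell^p\oplus\ell^2$ or contains a complemented copy of $\ell^p(\ell^2)$. They named the removal of the unconditional basis from these two classification theorems as the main open problem on small $\LL_p$-spaces \cite[Section~8]{HOS}.

We solve this problem for $1<p<2$: statement \eqref{2} holds with no assumption on bases (Theorem~\ref{t2}). For $p>2$, we prove \eqref{3} for the ranges of orthogonal projections that are also bounded on $L^s$ for some $s>p$ (Theorem~\ref{t4}). We do not settle \eqref{3} for arbitrary projections.

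Our use of the Kadec--Pe\l czy\'nski alternative in Section~\ref{split} draws on the paper of Astashkin and Curbera \cite{AC} on the generalized Rosenthal's spaces of \cite{JMST}. To decide whether such a space embeds into a rearrangement invariant (r.i.) space, they group the sets in \eqref{1} into blocks of measure $1/l$. Each scale $l$ produces a sequence equivalent to the unit vector $\ell^2$-basis, and the Kadec--Pe\l czy\'nski alternative is applied to its image. If the images are almost disjoint at every scale, an estimate uniform in $l$ forces the space to be $L^2$ \cite[Theorem~3]{AC}. Their uniformity assumption is a lattice form of a property introduced by Rosenthal \cite[p.~293]{R}.

In our setting no sequence of sets is given, and the scales have to be found in the space itself. In Section~\ref{split}, they are the points of the essential spectrum of an operator on $L^2$. Each positive point produces an $\ell^2$-sequence, with constants independent of the point, and the Kadec--Pe\l czy\'nski alternative shows that these points cannot approach zero. The resulting spectral gap splits off a Hilbert space (Theorem~\ref{t1}).

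In Section~\ref{small}, we deduce \eqref{2} and characterize $\ell^p$ and $\ell^p\oplus\ell^2$ intrinsically among $\LL_p$-spaces, $1<p<2$ (Theorem~\ref{t3}). It follows that every other $\LL_p$-subspace of $\ell^p(\ell^2)$, or even of the Schatten class $C_p$, contains a complemented copy of $\ell^p(\ell^2)$ (Corollary~\ref{c1}).

In the last section, we collect the small sets on which a given projection is large. Either they yield a sequence satisfying \eqref{1}, and then the range is $X_p$, or their measures are summable, and then the range splits.

\section{Preliminaries}

All spaces are real, and subspaces are closed. We write $X\approx Y$ if $X$ and $Y$ are isomorphic. A sequence equivalent to the unit vector $\ell^2$-basis is called an {\it $\ell^2$-sequence}. Finite-dimensional spaces are counted among Hilbert spaces.

\subsection{Rearrangement invariant spaces}
We refer to \cite{LT2} for the theory of r.i.\ spaces. If $F$ is a reflexive r.i.\ space on $[0,1]$, then its dual is the K\"othe dual $F'$, and $L^2\subseteq F$ implies $F'\subseteq L^2$.

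We use the Kadec--Pe\l czy\'nski alternative in the following form (see \cite{KP} and \cite[\S1.c]{LT2}). In a reflexive r.i.\ space on $[0,1]$, a semi-normalized sequence tending to zero in measure has a subsequence equivalent to a disjoint sequence. In particular, in $L^q$, $q>2$, no $\ell^2$-sequence tends to zero in $L^2$.

\subsection{Rosenthal's space and small subspaces of $L^q$}
Let $q>2$. For a bounded positive sequence $w$, let $X_{q,w}$ be the sequence space with the norm $\max\{\|(a_n)\|_q,\|(a_nw_n)\|_2\}$. The space defined by \eqref{1} corresponds to $w_n=m(A_n)^{1/2-1/q}$. We need three known results.

\begin{known}[{\cite[Theorem 13]{R}}]\label{A}
If $\sum_{w_n<\varepsilon}w_n^{2q/(q-2)}=\infty$ for every $\varepsilon>0$, then $X_{q,w}\approx X_q$. In particular, $X_q\approx X_q\oplus X_q$.
\end{known}

\begin{known}[\cite{JO1}]\label{B}
An infinite-dimensional complemented subspace of $L^q$ that contains no $\ell^2$-sequence is isomorphic to $\ell^q$.
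\end{known}

\begin{known}[{\cite[Theorems A, B and 3.1]{HOS}}]\label{C}
A subspace $Y$ of $L^q$ either contains a copy of $\ell^q(\ell^2)$ complemented in $L^q$, or embeds into $\ell^q\oplus\ell^2$. If $Y$ embeds into $\ell^q\oplus\ell^2$, there are a constant $C$ and a blocking of the Haar basis, with coordinate projections $Q_n$, such that
\begin{equation}\label{4}
\|y\|_q\le C\max\Big\{\Big(\sum_n\|Q_ny\|_q^q\Big)^{1/q},\ \|y\|_2\Big\},\qquad y\in Y.
\end{equation}
\end{known}

\subsection{Operators}
A number $\lambda$ belongs to the essential spectrum $\sigma_e(T)$ of a self-adjoint operator $T$ if and only if $(T-\lambda)h_n\to0$ for some orthonormal sequence $\{h_n\}$. Equivalently, the spectral subspace of every neighbourhood of $\lambda$ is infinite-dimensional. Such an operator is compact if and only if $\sigma_e(T)\subseteq\{0\}$.

An operator is {\it upper semi-Fredholm} if it has finite-dimensional kernel and closed range. On a reflexive space, this means that it maps no normalized weakly null sequence to a norm null sequence. This class is stable under strictly singular perturbations \cite[\S2.c]{LT1}.

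\section{Splitting off a Hilbert space from a subspace of a r.i.\ space}
\label{split}

We start with an abstract criterion.

\begin{lemma}\label{l1}
Let $Y$ be a reflexive space, let $G$ and $H$ be Hilbert spaces, and let $u\colon G\to Y$ and $j\colon Y\to H$ be operators. Put $S:=ju$, and suppose that

(a) $\sigma_e(SS^*)\cap(0,c]=\emptyset$ for some $c>0$;

(b) if $y_n\to0$ weakly in $Y$ and $\|S^*jy_n\|\to0$, then $\|jy_n\|\to0$.

\noindent
Then $Y=Y_1\oplus Y_0$, where $j$ is an isomorphic embedding on $Y_1$ and is compact on $Y_0$.
\end{lemma}

\begin{proof}
Let $H_1$ be the spectral subspace of $SS^*$ corresponding to $[c,\infty)$, and let $\Pi$ be the orthogonal projection onto $H_1$. The operator
$$
v:=uS^*\big(SS^*|_{H_1}\big)^{-1}\colon H_1\to Y
$$
satisfies $jvh=h$ for $h\in H_1$. Hence, $v\Pi j$ is a projection on $Y$, with range $Y_1:=v(H_1)$ and kernel $Y_0:=j^{-1}(H_1^\perp)$. Moreover, $j$ maps $Y_1$ isomorphically onto $H_1$.

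By (a), $SS^*$ is compact on $H_1^\perp$, and therefore so is $S^*$. If $\{y_n\}\subseteq Y_0$ is weakly null, then $\{jy_n\}$ is weakly null in $H_1^\perp$. Thus $\|S^*jy_n\|\to0$, and (b) gives $\|jy_n\|\to0$. Since $Y_0$ is reflexive, $j|_{Y_0}$ is compact.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{p1}
Let $E\subseteq L^2$ be a reflexive r.i.\ space on $[0,1]$ containing no disjoint $\ell^2$-sequence. Let $W$ be a reflexive space such that every operator from $W$ into $\ell^2$ is compact. If a subspace $Y$ of $E$ is isomorphic to a quotient of $W\oplus\ell^2$, then $Y=Y_1\oplus Y_0$, where $Y_1$ is isomorphic to a Hilbert space and $Y_0$ contains no $\ell^2$-sequence.
\end{proposition}

\begin{proof}
Let $j\colon Y\to L^2$ be the inclusion. Take a surjection $Q\colon W\oplus\ell^2\to Y$, and write $Q(w,g)=Tw+ug$. The operator $jT$ is compact. We check the conditions of Lemma~\ref{l1} for $S:=ju$.

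Assume that (a) fails. Then there are $\delta_k>0$ such that $\delta_k^2\in\sigma_e(SS^*)$ and $\delta_{k+1}<\delta_k/4$. The intervals $(\delta_k^2/4,4\delta_k^2)$ are disjoint, so the corresponding spectral subspaces $H_k$ of $SS^*$ are mutually orthogonal. Each $H_k$ is infinite-dimensional and $(jT)^*$ is compact. Hence, we can choose unit vectors $h_k\in H_k$ with
\begin{equation}\label{5}
\|(jT)^*h_k\|\le 2^{-k}\delta_k.
\end{equation}
Put $\sigma_k:=\|S^*h_k\|$, so that $\delta_k/2\le\sigma_k\le2\delta_k$, and define
$$
g_k:=\frac{S^*h_k}{\sigma_k}\in\ell^2,\qquad y_k:=ug_k\in Y,\qquad f_k:=\frac{j^*h_k}{\sigma_k}\in Y^*.
$$
Since each $H_k$ is invariant under $SS^*$, the sequence $\{g_k\}$ is orthonormal. Consequently, for all finite sequences of scalars,
$$
\Big\|\sum_k a_ky_k\Big\|\le\|u\|\,\|(a_k)\|_2,
$$
and $f_k(y_l)=\langle g_k,g_l\rangle$ equals $1$ if $k=l$ and $0$ otherwise.

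Further, $Q^*$ is an isomorphic embedding and
$$
Q^*f_k=\big(\sigma_k^{-1}(jT)^*h_k,\ g_k\big).
$$
By \eqref{5}, the first coordinate has norm at most $2^{1-k}$. Therefore, $\|\sum_k a_kf_k\|\le C\|(a_k)\|_2$ for some constant $C$, and so
$$
\|(a_k)\|_2^2=\Big(\sum_k a_kf_k\Big)\Big(\sum_k a_ky_k\Big)
\le C\|(a_k)\|_2\,\Big\|\sum_k a_ky_k\Big\|.
$$
Thus, $\{y_k\}$ is an $\ell^2$-sequence in $E$. At the same time,
$$
\|y_k\|_{2}=\|Sg_k\|=\sigma_k^{-1}\|SS^*h_k\|\le 8\delta_k\to0.
$$
The Kadec--Pe\l czy\'nski alternative now gives a disjoint $\ell^2$-sequence in $E$. This contradiction proves (a).

To check (b), let $y_n\to0$ weakly and $\|S^*jy_n\|\to0$. It suffices to show that $\|jy_n\|\to0$ along a subsequence. Choose a bounded sequence $(w_n,g_n)$ with $Q(w_n,g_n)=y_n$, and pass to a weakly convergent subsequence. Its limit lies in $\ker Q$. After subtracting this limit, we may assume that $(w_n,g_n)\to0$ weakly. Then
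$$
\|jy_n-Sg_n\|=\|jTw_n\|\to0,
$$
whence $\|S^*Sg_n\|\to0$. It follows that $\|Sg_n\|^2=\langle S^*Sg_n,g_n\rangle\to0$, and so $\|jy_n\|\to0$.

Lemma~\ref{l1} gives $Y=Y_1\oplus Y_0$, where $Y_1$ is isomorphic to a Hilbert space and $j|_{Y_0}$ is compact. An $\ell^2$-sequence in $Y_0$ would tend to zero in $L^2$, which is again excluded by the Kadec--Pe\l czy\'nski alternative.
\end{proof}

Passing to duals, we obtain our first theorem.

\begin{theorem}\label{t1}
Let $F\supseteq L^2$ be a reflexive r.i.\ space on $[0,1]$ such that $F'$ contains no disjoint $\ell^2$-sequence. Let $Z$ be a reflexive space such that every operator from $\ell^2$ into $Z$ is compact. If a subspace $X$ of $Z\oplus\ell^2$ is isomorphic to a quotient of $F$, then $X$ is the direct sum of a space isomorphic to a Hilbert space and a space isomorphic to a subspace of $Z$.
\end{theorem}

\begin{proof}
The space $X^*$ embeds into $F'$ and is a quotient of $Z^*\oplus\ell^2$. Every operator from $Z^*$ into $\ell^2$ is compact. By Proposition~\ref{p1} and duality, $X=X_1\oplus X_2$, where $X_1$ is isomorphic to a Hilbert space and $X_2$ has no complemented subspace isomorphic to $\ell^2$.

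Let $A\colon X_2\to\ell^2$ be the coordinate map. Suppose that $A$ is an isomorphism on an infinite-dimensional subspace $M$, and let $\Pi$ be the orthogonal projection onto $A(M)$. Then $(A|_M)^{-1}\Pi A$ projects $X_2$ onto $M\approx\ell^2$, which is impossible. So $A$ is strictly singular.

The other coordinate map $X_2\to Z$ is the inclusion of $X_2$ into $Z\oplus\ell^2$ minus $A$. Hence, it is upper semi-Fredholm. It remains to add its finite-dimensional kernel to $X_1$.
\end{proof}

\section{The $\LL_p$-subspaces of $\ell^p\oplus\ell^2$: the case when $1<p<2$}
\label{small}

Throughout this section, $1<p<2$ and $q:=p'$. We can now prove the main result of the paper.

\begin{theorem}\label{t2}
Let $1<p<2$. Every $\LL_p$-subspace of $\ell^p\oplus\ell^2$ is isomorphic to $\ell^p$ or to $\ell^p\oplus\ell^2$.
\end{theorem}

\begin{proof}
Let $X$ be such a subspace. Then $X^*$ is isomorphic to a complemented subspace $Y$ of $L^q$, and $Y$ is isomorphic to a quotient of $\ell^q\oplus\ell^2$. By Pitt's theorem, every operator from $\ell^q$ into $\ell^2$ is compact. Thus, Proposition~\ref{p1} applies with $E=L^q$ and $W=\ell^q$.

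In the resulting decomposition $Y=Y_1\oplus Y_0$, the space $Y_0$ is complemented in $L^q$ and contains no $\ell^2$-sequence. It is infinite-dimensional, because $X$ is not isomorphic to a Hilbert space. By Theorem~\ref{B}, $Y_0\approx\ell^q$. Hence, $X\approx\ell^p$ if $Y_1$ is finite-dimensional, and $X\approx\ell^p\oplus\ell^2$ otherwise.
\end{proof}

The embedding into $\ell^p\oplus\ell^2$ can be replaced by an intrinsic condition. The proof uses long normalized sums of vectors of a fixed scale, on which only the Hilbertian part of the norm survives.

\begin{theorem}\label{t3}
Let $1<p<2$. An $\LL_p$-space $X$ is isomorphic to $\ell^p$ or to $\ell^p\oplus\ell^2$ if and only if the following conditions hold:

(i) $X$ has no complemented subspace isomorphic to $\ell^p(\ell^2)$;

(ii) there is an operator $A\colon X\to\ell^2$ that maps no $\ell^2$-sequence to a norm null sequence.
\end{theorem}

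\begin{proof}
The spaces $\ell^p$ and $\ell^p\oplus\ell^2$ satisfy (i) by \cite{EW}. They satisfy (ii) with $A=0$ and with the coordinate projection, respectively.

Conversely, assume (i) and (ii). By Theorem~\ref{C}, we may regard $Y:=X^*$ as a subspace of $\ell^q\oplus\ell^2$, equipped with the maximum norm. We give $X$ the dual norm. Let $j\colon Y\to\ell^2$ be the coordinate map, and put $u:=A^*$ and $S:=ju$. Then $S^*=Aj^*$.

First, there is $\gamma>0$ such that, for every weakly null sequence $\{h_n\}$ in the unit ball of $\ell^2$,
\begin{equation}\label{6}
\limsup_n\|S^*h_n\|\le\gamma\quad\Longrightarrow\quad\limsup_n\|j^*h_n\|\le 1/4.
\end{equation}
Otherwise, a diagonal choice gives a weakly null sequence $\{h_n\}$ with $\|Aj^*h_n\|\to0$ and $\|j^*h_n\|>1/4$. After passing to a subsequence, $\{h_n\}$, and hence $\{j^*h_n\}$, has an upper $\ell^2$-estimate. Since $X$ embeds into $L^p$, a further subsequence of $\{j^*h_n\}$ is unconditional. It has a lower $\ell^2$-estimate, because $L^p$ has cotype~$2$. This contradicts (ii).

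Next, we claim that, for every weakly null sequence $\{y_n\}$ in $Y$,
\begin{equation}\label{7}
\|jy_n\|\to1,\quad \|S^*jy_n\|\to\beta\quad\Longrightarrow\quad\beta>2\gamma.
\end{equation}
Passing to a subsequence, we may assume that $\{y_n\}$ and $\{S^*jy_n\}$ are summable perturbations of block sequences in $\ell^q\oplus\ell^2$ and in $\ell^2$, respectively. Fix $l\in\N$ such that $l^{1/q-1/2}\sup_n\|y_n\|\le1$, and set
$$
z_k:=l^{-1/2}\sum_{n=(k-1)l+1}^{kl}y_n,\qquad k=1,2,\dots
$$
Then $\{z_k\}$ is weakly null, and
$$
\limsup_k\|z_k\|\le1,\qquad \|jz_k\|\to1,\qquad \|S^*jz_k\|\to\beta.
$$
The vectors $h_k:=jz_k/2$ eventually lie in the unit ball, and
$$
\langle j^*h_k,z_k\rangle=\|jz_k\|^2/2\to1/2.
$$
Thus $\liminf_k\|j^*h_k\|\ge1/2$, and \eqref{6} gives $\beta/2>\gamma$. This proves \eqref{7}.

Condition (b) of Lemma~\ref{l1} follows at once from \eqref{7}. To verify (a), let $\delta>0$ and $\delta^2\in\sigma_e(SS^*)$. Take an orthonormal sequence with $\|SS^*h_n-\delta^2h_n\|\to0$. The sequence $y_n:=\delta^{-2}uS^*h_n$ is weakly null, $\|jy_n-h_n\|\to0$ and $\|S^*jy_n\|\to\delta$. By \eqref{7}, $\delta>2\gamma$.

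Hence, $Y=Y_1\oplus Y_0$, where $Y_1$ is isomorphic to a Hilbert space and $j|_{Y_0}$ is compact. Every normalized weakly null sequence in $Y_0$ therefore has a subsequence equivalent to the unit vector $\ell^q$-basis. So $Y_0$ contains no $\ell^2$-sequence, and we finish as in Theorem~\ref{t2}.
\end{proof}

Recall that the Schatten class $C_p$ contains $\ell^p(\ell^2)$ isometrically.

\begin{corollary}\label{c1}
Let $1<p<2$, and let $X$ be an $\LL_p$-subspace of $C_p$ (for instance, of $\ell^p(\ell^2)$). Then either $X$ is isomorphic to $\ell^p$ or to $\ell^p\oplus\ell^2$, or $X$ contains a complemented copy of $\ell^p(\ell^2)$.
\end{corollary}

\begin{proof}
We check (ii) for the inclusion of $X$ into the Hilbert space $C_2$. Let $\{x_n\}$ be semi-normalized in $C_p$ and tend to zero in $C_2$. For every coordinate projection $e$ of finite rank,
$$
\|ex_n\|_{C_p}+\|x_ne\|_{C_p}\le2(\operatorname{rank}e)^{1/p}\|x_n\|_{C_2}\to0.
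$$
By a gliding hump argument, a subsequence of $\{x_n\}$ is a small perturbation of a sequence of matrices supported on disjoint diagonal blocks. It is then equivalent to the unit vector $\ell^p$-basis. Thus, $\{x_n\}$ is not an $\ell^2$-sequence.
\end{proof}

\section{The $\LL_p$-subspaces of $\ell^p\oplus\ell^2$: the case when $p>2$}
\label{large}

In this section, $2<p<s<\infty$, and $P$ is an orthogonal projection on $L^2$ that is bounded on $L^s$. By duality and interpolation, $P$ is bounded on $L^r$ for $s'\le r\le s$. We assume that $Y:=P(L^p)$ is infinite-dimensional and embeds into $\ell^p\oplus\ell^2$.

The partial sum projections $\EE_k$ of the Haar basis are conditional expectations with respect to finite algebras $\mathcal F_k$; we set $\EE_0:=0$. A blocking has the form $Q_n=\EE_{k_n}-\EE_{k_{n-1}}$, where $0=k_0<k_1<\cdots$. Interpolation between $L^2$ and $L^\infty$ shows that, for every blocking,
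\begin{equation}\label{8}
\Big(\sum_n\|Q_nf\|_p^p\Big)^{1/p}\le2\|f\|_p,\qquad f\in L^p.
\end{equation}

Take a blocking satisfying \eqref{4} with $q=p$. By \eqref{8}, this property persists, with $2C$ in place of $C$, when $\{k_n\}$ is replaced by a subsequence. Following the blocking technique of Johnson and Zippin \cite{JZ}, we choose the subsequence so that
$$
\|(I-\EE_{k_{n+1}})P\EE_{k_n}\|_{L^r\to L^r}\le4^{-n-3},\qquad r=p',2,p.
$$
This is possible because $P\EE_{k_n}$ has finite rank. For $k\ge n+2$ it gives $\|Q_kPQ_n\|_{L^r\to L^r}\le4^{-k}$. Taking adjoints as well, we obtain
\begin{equation}\label{9}
\|Q_kPQ_n\|_{L^r\to L^r}\le2^{-k-n}\qquad\text{if }|k-n|\ge2,\quad r=2,p.
\end{equation}

For a sequence $z=(z_n)$ in $L^p$, put
$$
|z|:=\Big(\sum_n\|z_n\|_2^2\Big)^{1/2},\qquad
\|z\|:=\max\Big\{\Big(\sum_n\|z_n\|_p^p\Big)^{1/p},\ |z|\Big\}.
$$

\begin{lemma}\label{l2}
There is $K>0$ such that, whenever $\|z\|<\infty$, the series $\Phi z:=\sum_nPQ_nz_n$ converges in $Y$, and
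$$
\|\Phi z\|_p\le K\|z\|,\qquad\|\Phi z\|_2\le|z|.
$$
\end{lemma}

\begin{proof}
It suffices to consider finitely supported $z$. The second estimate follows from orthogonality. Next,
$$
\|Q_k\Phi z\|_p\le\sum_n\|Q_kPQ_n\|_{L^p\to L^p}\|z_n\|_p.
$$
By \eqref{9}, the matrix on the right has bounded row and column sums, so it acts boundedly on $\ell^p$. Now apply \eqref{4} to $y=\Phi z$.
\end{proof}

The next lemma is the decomposition method of Johnson and Odell \cite{JO2}. We include the short proof needed here.

\begin{lemma}\label{l3}
If $Y$ contains a complemented copy of $X_p$, then $Y\approx X_p$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of all $z$ such that $\|z\|<\infty$ and each $z_n$ is $\mathcal F_{k_n}$-measurable. This is the space $X_{p,w}$ whose weights are $m(\Delta)^{1/2-1/p}$, where $\Delta$ runs through the atoms of $\mathcal F_{k_1},\mathcal F_{k_2},\dots$ By \eqref{8}, the map $Jy:=(Q_ny)$ is bounded from $Y$ into $\mathcal Z$, and $\Phi Jy=y$. Hence, $J\Phi$ projects $\mathcal Z$ onto $J(Y)\approx Y$. It is bounded for both $\|\cdot\|$ and $|\cdot|$.

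For a subspace $V$ of $\mathcal Z$, let $V^\infty$ be the space of sequences $(v^i)$ in $V$ with the norm
$$
\max\Big\{\Big(\sum_i\|v^i\|^p\Big)^{1/p},\ \Big(\sum_i|v^i|^2\Big)^{1/2}\Big\}.
$$
Up to an equivalent norm, $\mathcal Z^\infty$ is obtained from $\mathcal Z$ by repeating each weight infinitely often. So $\mathcal Z^\infty\approx X_p$ by Theorem~\ref{A}. Acting coordinatewise, $J\Phi$ projects $\mathcal Z^\infty$ onto $J(Y)^\infty$, and a shift gives $J(Y)^\infty\approx Y\oplus J(Y)^\infty$. Therefore, $X_p\approx X_p\oplus Y$. If $Y\approx X_p\oplus R$, then
$$
Y\approx X_p\oplus X_p\oplus R\approx X_p\oplus Y\approx X_p.\qedhere
$$
\end{proof}

Fix $0<\varepsilon<1$. We call a set $B\subseteq[0,1]$ of positive measure {\it $n$-active} if there is a function $x$ with $|x(t)|=\chi_B(t)$ such that
$$
\|PQ_nx\|_2^2>\varepsilon\, m(B).
$$
A finite disjoint union of $n$-active sets is $n$-active. Indeed, the average of $\|\sum_i\pm PQ_nx_i\|_2^2$ over all signs equals $\sum_i\|PQ_nx_i\|_2^2$.

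For $\delta>0$ and $n\in\N$, choose a maximal disjoint family of $n$-active sets of measure at most $\delta$. This family is countable, possibly empty. Denote its union by $A_n^\delta$. The structure of $Y$ is decided by the convergence of the series $\sum_n m(A_n^\delta)$.

\begin{proposition}\label{p2}
If $\sum_nm(A_n^\delta)=\infty$ for every $\delta>0$, then $Y\approx X_p$.
\end{proposition}

\begin{proof}
Fix $n_0$ with $4^{1-n_0}<\varepsilon$. For each $l\in\N$, the numbers
$$
b_n^l:=\min\{m(A_n^{1/l}),1/l\}
$$
have an infinite sum over the even or over the odd $n$. Hence, we can choose successive finite sets $I_l\subseteq[n_0,\infty)$ such that $b_n^l>0$ for $n\in I_l$, $\sum_{n\in I_l}b_n^l\ge2$, and any two elements of $I:=\bigcup_lI_l$ differ by at least $2$.

For $n\in I_l$, add up members of the maximal family until their total measure reaches $b_n^l/2$. This gives an $n$-active set $B_n$ with $b_n^l/2\le m(B_n)\le2/l$. Let $x_n$ be the corresponding function, and put $m_n:=m(B_n)$. The numbers $m_n$, $n\in I$, satisfy the conditions in \eqref{1}. Thus $X_{p,w}\approx X_p$ for $w_n:=m_n^{1/2-1/p}$, $n\in I$.

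Define $U\colon X_{p,w}\to Y$ and $V\colon Y\to X_{p,w}$ by
$$
U(a_n):=\sum_{n\in I}a_nm_n^{-1/p}PQ_nx_n,\qquad
Vy:=\big(m_n^{-1/p'}\langle Q_ny,x_n\rangle\big)_{n\in I}.
$$
The operator $U$ is bounded by Lemma~\ref{l2}. H\"older's inequality gives $|(Vy)_n|\le\|Q_ny\|_p$ and $w_n|(Vy)_n|\le\|Q_ny\|_2$. So $V$ is bounded by \eqref{8}.

The matrix of $VU$ has the entries
$$
t_{kn}=m_k^{-1/p'}m_n^{-1/p}\langle Q_kPQ_nx_n,x_k\rangle.
$$
On the diagonal, $t_{nn}=m_n^{-1}\|PQ_nx_n\|_2^2\in(\varepsilon,1]$. For $k\ne n$, estimate \eqref{9}, with $r=p$ and with $r=2$, yields
$$
|t_{kn}|\le2^{-k-n},\qquad \frac{w_k}{w_n}|t_{kn}|\le2^{-k-n}.
$$
Consequently, the off-diagonal part of $VU$ has norm at most $4^{1-n_0}<\varepsilon$ on $X_{p,w}$, and $VU$ is invertible. So $Y$ contains a complemented copy of $X_p$, and Lemma~\ref{l3} applies.
\end{proof}

\begin{proposition}\label{p3}
If $\varepsilon$ is small enough and $\sum_nm(A_n^\delta)<\infty$ for some $\delta>0$, then $Y$ is isomorphic to $\ell^2$, $\ell^p$ or $\ell^p\oplus\ell^2$.
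\end{proposition}

\begin{proof}
Write $A_n:=A_n^\delta$, and let $j\colon Y\to L^2$ be the inclusion. By Lemma~\ref{l2} and \eqref{8}, the formulas
$$
My:=\Phi\big((\chi_{A_n}Q_ny)_n\big),\qquad Ny:=\Phi\big((\chi_{A_n^c}Q_ny)_n\big)
$$
define bounded operators on $Y$, and $M+N=I$.

First, $jM$ is compact. Indeed, each term of the series defining $M$ has finite rank, and by H\"older's inequality and \eqref{8},
\begin{align*}
\Big\|\sum_{n>k}PQ_n(\chi_{A_n}Q_ny)\Big\|_2^2
&\le\sum_{n>k}m(A_n)^{1-2/p}\|Q_ny\|_p^2\\
&\le4\Big(\sum_{n>k}m(A_n)\Big)^{1-2/p}\|y\|_p^2.
\end{align*}

Next, we estimate $N$. Put $R_nf:=\chi_{A_n^c}Q_nPf$, so that $R_n^*g=PQ_n(\chi_{A_n^c}g)$. Let $m(B)\le\delta$. By maximality, no subset of $B\setminus A_n$ is $n$-active. Hence, $\|R_n^*x\|_2\le\sqrt{\varepsilon\,m(D)}$ whenever $|x(t)|=\chi_D(t)$ and $D\subseteq B$. Writing $g=\int_0^\infty\operatorname{sign}(g)\chi_{\{|g|>\tau\}}\,d\tau$, we get
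$$
\|R_n^*(\chi_Bg)\|_2\le\sqrt\varepsilon\int_0^\infty m\{|g|>\tau\}^{1/2}\,d\tau.
$$
The last integral is the norm of $g$ in the Lorentz space $L^{2,1}$. Moreover,
$$
\|R_n^*(\chi_Bg)\|_{s'}\le2\|P\|_{L^s\to L^s}\|g\|_{s'}.
$$
Since $s'<p'<2$, the Marcinkiewicz interpolation theorem for Lorentz spaces \cite[\S5.3]{BL} gives
\begin{equation}\label{10}
\|R_n^*(\chi_Bg)\|_{p'}\le\eta\|g\|_{p'},\qquad \eta:=C_0\,\varepsilon^{\theta/2}.
\end{equation}
Here $\theta\in(0,1)$ and $C_0$ depend only on $p$, $s$ and $\|P\|_{L^s\to L^s}$. From now on, $\varepsilon$ is so small that $6K\eta\le1/4$.

If $\|g\|_{p'}=1$, then the set $B:=\{|g|>\delta^{-1/p'}\}$ has measure at most $\delta$, and $\|\chi_{B^c}g\|_2\le C_\delta:=\delta^{1/2-1/p'}$. Since $R_n^*$ is a contraction on $L^2$, it follows from \eqref{10} by duality that
\begin{equation}\label{11}
\|R_nf\|_p\le\eta\|f\|_p+C_\delta\|f\|_2,\qquad f\in L^p.
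\end{equation}

Let $y\in Y$. Then $\chi_{A_n^c}Q_ny=R_ny$. Put $\widetilde Q_n:=Q_{n-1}+Q_n+Q_{n+1}$, with $Q_0:=0$, and $\omega(y):=\sum_k2^{-k}\|Q_ky\|_p$. Applying \eqref{11} to $\widetilde Q_ny$ and \eqref{9} to the other blocks of $y$, we obtain
$$
\|R_ny\|_p\le\eta\|\widetilde Q_ny\|_p+C_\delta\|\widetilde Q_ny\|_2+2^{-n}\omega(y).
$$
Therefore, by Lemma~\ref{l2} and \eqref{8},
$$
\|Ny\|_p\le\tfrac14\|y\|_p+K(3C_\delta+1)\|y\|_2+K\omega(y).
$$
The functional $\omega$ tends to zero along weakly null sequences. We now pass to the complexification of $Y$. Treating real and imaginary parts separately, we see that
\begin{equation}\label{12}
\limsup_i\|Ny_i\|_p\le\tfrac12\limsup_i\|y_i\|_p
\end{equation}
for every weakly null sequence $\{y_i\}$ with $\|y_i\|_2\to0$.

Let $|\lambda|>1/2$ and $\lambda\ne1$. Suppose that $(\lambda-N)y_i\to0$ for a normalized weakly null sequence $\{y_i\}$. Since $\lambda-N=\lambda-1+M$ and $jM$ is compact, we have $\|y_i\|_2\to0$. Then \eqref{12} gives $|\lambda|\le1/2$, a contradiction.

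So $\lambda-N$ is upper semi-Fredholm on the connected open set $\{|\lambda|>1/2\}\setminus\{1\}$, and it is invertible for large $|\lambda|$. By Fredholm theory \cite[Ch.~IV, \S5.6]{K}, the spectrum of $N$ in this set consists of isolated points. Choose $\rho\in(1/2,1)$ such that the circle $|\lambda|=\rho$ misses the spectrum. The Riesz projection of this circle commutes with complex conjugation. It gives an $N$-invariant decomposition $Y=Y_0\oplus Y_1$, where the spectrum of $N|_{Y_0}$ lies inside the circle and that of $N|_{Y_1}$ lies outside.

On $Y_0$, the operator $M=I-N$ is invertible, and so $j|_{Y_0}$ is compact. By the Kadec--Pe\l czy\'nski alternative, $Y_0$ contains no $\ell^2$-sequence. By Theorem~\ref{B}, $Y_0$ is finite-dimensional or isomorphic to $\ell^p$.

On $Y_1$, there is $c>0$ such that $\|N^ky\|_p\ge c\rho^k\|y\|_p$ for all $k$. Suppose that $\{y_i\}\subseteq Y_1$ is normalized and weakly null, and that $\|y_i\|_2\to0$. Since $jN=j-jM$, induction shows that $\|N^ky_i\|_2\to0$ for each $k$. Iterating \eqref{12}, we get $c\rho^k\le2^{-k}$ for all $k$, which is impossible. Hence, the injective operator $j|_{Y_1}$ is upper semi-Fredholm, and $Y_1$ is isomorphic to a Hilbert space.
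\end{proof}

Propositions \ref{p2} and \ref{p3} together prove the following theorem.

\begin{theorem}\label{t4}
Let $2<p<s<\infty$, and let $P$ be an orthogonal projection on $L^2$ of infinite rank that is bounded on $L^s$. If $P(L^p)$ embeds into $\ell^p\oplus\ell^2$, then it is isomorphic to $\ell^2$, $\ell^p$, $\ell^p\oplus\ell^2$ or $X_p$.
\end{theorem}

Since $P(L^p)^*\approx P(L^{p'})$, combining this with Theorem~\ref{C} we obtain

\begin{corollary}\label{c2}
Let $P$ and $s$ be as in Theorem~\ref{t4}, and let $s'<p<s$, $p\ne2$. Then either $P(L^p)$ is isomorphic to $\ell^2$, $\ell^p$, $\ell^p\oplus\ell^2$ or $X_p$, or it contains a complemented copy of $\ell^p(\ell^2)$.
\end{corollary}

\begin{remark}
The assumption $s>p$ is used only to obtain \eqref{10}. For a given orthogonal projection, \eqref{3} can therefore fail for at most one exponent $p>2$, namely the largest one for which the projection is bounded. Our argument does not cover this endpoint.
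\end{remark}

\end{document}
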